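\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill{$\diamond$}\medskip}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Longest paths and longest cycles in $k$-strong semicomplete multipartite digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A digraph is {\bf semicomplete multipartite} if its underlying graph is a complete multipartite graph. Let $\lambda$ and $c$ be the numbers of vertices on a longest path and a longest cycle of such a digraph. Volkmann conjectured that $k\lambda\le (k+1)c-k$ when the digraph is $k$-strong, and Gutin and Yeo proved the case $k=1$. We prove the conjecture for all $k$, together with a sharp extension to any number of disjoint paths. We also show that a $k$-strong semicomplete multipartite digraph with $n$ vertices and independence number $\alpha\ge k$ has a cycle with at least $k(n+\alpha-k)/\alpha$ vertices, which is again sharp. The proof joins the cycles of an irreducible cycle subdigraph by means of generalized cycles, and pays for the lost vertices with a dual solution of an assignment problem. The same kind of dual solution gives a short proof of the Path Partition Conjecture for semicomplete multipartite digraphs.\\

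\noindent{\bf Keywords:} Semicomplete multipartite digraph; Longest cycle; Longest path; Generalized cycle; Connectivity; Path partition
\end{abstract}

\section{Introduction}

A digraph $D$ is {\bf semicomplete multipartite} if its vertices are divided into {\bf partite sets} so that two vertices are adjacent exactly when they lie in different partite sets. Cycles of length 2 are allowed. We write $\lambda(D)$ and $c(D)$ for the numbers of vertices on a longest path and a longest cycle of $D$. The independence number $\alpha(D)$ is the size of a largest partite set.

In a strong semicomplete digraph both $\lambda(D)$ and $c(D)$ equal the number of vertices. In the multipartite case they can be far apart. Confirming a conjecture of Volkmann \cite{V99}, Gutin and Yeo bounded the difference.

\begin{theorem}\cite{GY}\label{thm:GY}
If $D$ is a strong semicomplete multipartite digraph, then $\lambda(D)\le 2c(D)-1$.
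\end{theorem}

Volkmann also conjectured how the bound improves with the connectivity; see \cite{BG,V07}.

\begin{conjecture}\label{conj}
If $D$ is a semicomplete multipartite digraph of strong connectivity $k$, where $1\le k<\alpha(D)$, then $k\lambda(D)\le (k+1)c(D)-k$.
\end{conjecture}

To our knowledge the conjecture has remained open for every $k\ge 2$. We prove it in a stronger form. Let $\lambda_q(D)$ be the largest number of vertices covered by a vertex-disjoint collection of at most $q$ paths and any number of cycles. Clearly $\lambda(D)\le\lambda_1(D)$.

\begin{theorem}\label{thm:main}
Let $k,q\ge 1$ and let $D$ be a $k$-strong semicomplete multipartite digraph. Then
\[ k\,\lambda_q(D)\le (k+q)\,c(D)-kq. \]
\end{theorem}

The case $q=1$ gives Conjecture \ref{conj}. The proof does not use Theorem \ref{thm:GY}. It also yields the following bound.

\begin{theorem}\label{thm:FJ}
Let $D$ be a $k$-strong semicomplete multipartite digraph with $n$ vertices and $\alpha=\alpha(D)\ge k\ge1$. Then $c(D)\ge k(n+\alpha-k)/\alpha$.
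\end{theorem}

For $\alpha=k$ this is Yeo's Hamiltonicity theorem \cite{Y}. For undirected graphs the same bound was conjectured by Fouquet and Jolivet and proved by O, West and Wu \cite{OWW}. Both of our theorems are sharp for all values of $k$, $q$ and $\alpha$.

Our starting point is the work of Bang-Jensen, Wang and Yeo \cite{BWY}, which builds on Yeo's theory of irreducible cycle subdigraphs \cite{Y}. A {\bf generalized cycle}, or {\bf G-cycle}, is a cyclic sequence of distinct vertices in which each vertex either dominates the next one or lies in the same partite set as the next one. We call a step of the second kind a {\bf jump}. It is shown in \cite{BWY} that cycles which cannot be merged into one cycle can still be merged into a G-cycle with few jumps. We use a version of this merging in which a jump is removed by deleting one vertex. The main new step is to show that in a $k$-strong digraph each deleted vertex is accounted for by $k$ vertices of the final cycle. These must be counted in addition to the vertices which account for the advantage that paths have over disjoint cycles.

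The paper is organized as follows. Section 2 contains terminology and the known results that we use. In Section 3 we join the cycles of a maximum cycle subdigraph into one cycle. In Section 4 we assign levels to the vertices, and in Section 5 we use the levels to count the vertices of the subdigraph. Theorems \ref{thm:main} and \ref{thm:FJ} are proved in Section 6, where we also show that they are sharp. In Section 7 we apply levels to path partitions.

\section{Terminology and Preliminaries}

Notation not given here follows \cite{BG}. We write $x\to y$ if $xy$ is an arc. A digraph is {\bf $k$-strong} if it has more than $k$ vertices and remains strong whenever fewer than $k$ vertices are deleted. A {\bf cycle subdigraph} is a collection of vertex-disjoint cycles, and its {\bf order} is its number of vertices. A {\bf 1-path-cycle subdigraph} consists of a path and a cycle subdigraph, possibly empty, which is disjoint from it.

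For a vertex $x$ of a cycle subdigraph $F$, we denote its successor and predecessor in $F$ by $x^+$ and $x^-$. We put $x^{++}=(x^+)^+$ and $x^{--}=(x^-)^-$. The path from $x$ to $y$ along a cycle $C$ is $C[x,y]$. We will often use that $x$ and $x^+$ lie in different partite sets.

The first result below is due to Yeo. It is also contained in Theorem 7.11 and Lemmas 7.7 and 7.8 of \cite{BWY}.

\begin{theorem}\cite{Y}\label{thm:yeo}
Let $F$ be a cycle subdigraph of a semicomplete multipartite digraph, and suppose that no cycle subdigraph with the same vertex set has fewer cycles. Then the cycles of $F$ can be labelled $C_1,\ldots,C_t$ so that for all $i<j$ there is a partite set $U_{ij}$ which contains $u^+$ and $v^-$ for every arc $uv$ from $C_j$ to $C_i$.
\end{theorem}

The next result is needed only in Section 7.

\begin{theorem}\cite{G}\label{thm:gutin}
In a semicomplete multipartite digraph $D$, every 1-path-cycle subdigraph has at most $\lambda(D)$ vertices.
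\end{theorem}

We also use the duality theorem for the assignment problem.

\begin{theorem}[Egerv\'ary, see \cite{S}]\label{thm:eg}
Let $M$ be a minimum cost perfect matching in a bipartite graph with colour classes $X,Y$ and integer edge costs $\gamma$. Then there is an integer function $\pi$ on $X\cup Y$ such that $\pi(x)-\pi(y)\le\gamma(xy)$ for every edge $xy$ with $x\in X$, $y\in Y$, with equality on $M$.
\end{theorem}

\section{Joining the cycles of a maximum cycle subdigraph}

Throughout Sections 3--5, $D$ is a $k$-strong semicomplete multipartite digraph with $k\ge1$. We fix a cycle subdigraph $F$ of maximum order $m$ and, subject to this, with the minimum number $t$ of cycles. Its cycles $C_1,\ldots,C_t$ are labelled as in Theorem \ref{thm:yeo}. An arc from $C_j$ to $C_i$ with $i<j$ is {\bf backward}.

The following observation is Lemma 7.8(iii) of \cite{BWY} for ordinary cycles.

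\begin{lemma}\label{lem:swap}
If $uv$ is a backward arc, then $v^-\to u$ and $v\to u^+$.
\end{lemma}
\pf Let $uv$ go from $C_j$ to $C_i$. As $u^+,v^-\in U_{ij}$, none of $u,v,u^{++},v^{--}$ lies in $U_{ij}$. So $u$ and $v^-$ are adjacent, and $u\to v^-$ would force $v^{--}\in U_{ij}$. Similarly $u^+$ and $v$ are adjacent, and $u^+\to v$ would force $u^{++}\in U_{ij}$. \qed

Let $x\in V(C_i)$ and $y\in V(C_j)$ lie in different partite sets, where $i<j$. By Lemma \ref{lem:swap}, either $x\to y$ or $x^-yxy^+$ is a path. So if $x^-,x,y,y^+$ are consecutive in a cyclic sequence, we can make the three steps between $x^-$ and $y^+$ into arcs by interchanging $x$ and $y$ if necessary. We call this {\bf repairing} the pair $(x,y)$; compare \cite[Corollary 7.10]{BWY}.

\begin{lemma}\label{lem:nopath}
If $i<j$, then $D$ has no path of length at least 2 from $C_j$ to $C_i$ with all its internal vertices outside $F$.
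\end{lemma}
\pf Suppose that $uQv$ is such a path, where $Q$ is non-empty. If $v^-$ and $u^+$ lie in different partite sets, repair $(v^-,u^+)$ in the cyclic sequence $C_i[v,v^-]C_j[u^+,u]Q$. Replacing $C_i$ and $C_j$ by the resulting cycle increases the order of $F$, a contradiction.

So $v^-$ and $u^+$ lie in one partite set $U$, and $x=v^{--}$ does not. Consider the cyclic sequence $C_i[v,x]C_j[u^+,u]Q$. If $x\ne v$, we can repair $(x,u^+)$. If $x=v$, then $x\to u^+$, since the arc $u^+v$ would put $u^{++}$ in the same partite set as $v^-$. In both cases we obtain a cycle subdigraph of order at least $m$ with $t-1$ cycles, a contradiction. \qed

The first assertion of the next lemma is also part of Yeo's theory \cite{Y}. We include a proof.

\begin{lemma}\label{lem:cut}
Let $1\le r<t$, let $A=V(C_1\cup\cdots\cup C_r)$ and $B=V(F)-A$. Let $T$ be the set of tails and $H$ the set of heads of the arcs from $B$ to $A$.
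\begin{itemize}
\item[(i)] There is a partite set $U$ which contains $u^+$ for all $u\in T$ and $v^-$ for all $v\in H$.
\item[(ii)] Every vertex of $A-U$ dominates every vertex of $B\cap U$, and every vertex of $A\cap U$ dominates every vertex of $B-U$.
\item[(iii)] $|T|\ge k$ and $|H|\ge k$.
\end{itemize}
\end{lemma}
\pf Suppose that $uv$ and $xy$ are arcs from $B$ to $A$ with $u^+,v^-\in U$ and $x^+,y^-\in U'$, where $U\ne U'$. Then $u\ne x$ and $v\ne y$. By Theorem \ref{thm:yeo}, these four vertices lie on at least three cycles. Delete the arcs $uu^+,v^-v,xx^+,y^-y$ from $F$, and insert the arcs $uv,xy$ and the pairs $(v^-,x^+)$, $(y^-,u^+)$. This turns four cycles into one cyclic sequence, or three cycles into two cyclic sequences.

Suppose that $v^-x^+$ is not an arc. Then $v^-\ne y$ and $x^+\ne u$ by Lemma \ref{lem:swap}. Hence the arcs $v^{--}v^-$ and $x^+x^{++}$ were not deleted, and $v^{--},x^{++}\notin\{y^-,u^+\}$. So $(v^-,x^+)$ can be repaired, whether or not $y^-$ and $u^+$ are interchanged. The same holds for the other pair. We obtain a cycle subdigraph on $V(F)$ with fewer than $t$ cycles. This contradiction proves (i).

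By (i), $T\cup H$ is disjoint from $U$, which gives (ii). By Lemma \ref{lem:nopath}, every path from $B$ to $A$ uses an arc from $T$ to $H$. As $D$ is strong, $T$ and $H$ are non-empty. Now $T$ separates $B\cap U\neq\emptyset$ from $A$, and $H$ separates $B$ from $A\cap U\ne\emptyset$. This gives (iii). \qed

We now group the cycles greedily. Put $r_1=1$. As long as $r_s<t$, let $r_{s+1}$ be the largest $j$ such that $C_j$ sends an arc to $C_1\cup\cdots\cup C_{r_s}$. By Lemma \ref{lem:cut}(iii) we have $r_{s+1}>r_s$, so $r_{\ell+1}=t$ for some $\ell\ge0$. The {\bf blocks} are
\[ F_0=V(C_1),\qquad F_s=V(C_{r_s+1}\cup\cdots\cup C_{r_{s+1}})\quad(1\le s\le \ell). \]
For $1\le s\le\ell$, {\bf cut $s$} is the partition of $V(F)$ into $A_s=F_0\cup\cdots\cup F_{s-1}$ and $B_s=F_s\cup\cdots\cup F_\ell$. Let $U_s,T_s,H_s$ be the sets given by Lemma \ref{lem:cut} for this cut. By the choice of the indices, backward arcs between different blocks join consecutive blocks. Thus
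\begin{equation}\label{eq:TH}
T_s\subseteq F_s\quad\mbox{and}\quad H_s\subseteq F_{s-1}.
\end{equation}

The next lemma is an analogue for ordinary cycles of \cite[Lemma 7.14]{BWY}.

\begin{lemma}\label{lem:join}
$c(D)\ge m-\ell$.
\end{lemma}
\pf We construct cycles $Z_0,\ldots,Z_\ell$ such that $F_s\subseteq V(Z_s)\subseteq F_0\cup\cdots\cup F_s$ and $Z_s$ misses at most $s$ vertices of this union. Let $Z_0=C_1$, and suppose that $Z_{s-1}$ is given. Put $j=r_{s+1}$ and $U=U_s$, and choose an arc $uv$ from $C_j$ to $A_s$. By (\ref{eq:TH}), $v$ lies on $Z_{s-1}$. The arc $uv$ shows that Lemma \ref{lem:cut} gives the same partite set $U$ for every $r$ with $r_s\le r<j$.

Let $Q$ be the path which starts at $v$ and runs once round $Z_{s-1}$. If $Q$ ends in $U$, then $QC_j[u^+,u]$ is a G-cycle whose only jump enters $u^+$. In this case delete the last vertex of $Q$. As $v\notin U$, we now have a non-empty path $Q$ which starts at $v$ and ends outside $U$.

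We extend $Q$ through $C_r$ for $r=r_s+1,\ldots,j-1$ in turn, keeping its last vertex $x$ outside $U$. If $C_r$ meets $U$, choose $z\in V(C_r)\cap U$. Then $x\to z$ by Lemma \ref{lem:cut}(ii). If $C_r$ misses $U$, choose $z\in V(C_r)$ adjacent to $x$. Then $x\to z$ by Lemma \ref{lem:cut}(i), since $z^+\notin U$. In both cases append $C_r[z,z^-]$, and note that $z^-\notin U$.

Finally, the last vertex of $Q$ dominates $u^+$ by Lemma \ref{lem:cut}(ii). Let $Z_s$ be the cycle $QC_j[u^+,u]v$. \qed

\section{Levels}

Using dual potentials to divide the vertices into independent layers is a familiar method; see, for example, Frank's proof of the Greene--Kleitman theorem \cite{Fr}. We need the following form of it. A {\bf levelling} is a pair of integer functions $\inn,\out$ on $V(D)$ such that
\begin{itemize}
\item[(L1)] $\out(u)\le\inn(v)$ for every arc $uv$ of $D$;
\item[(L2)] $\out(u)=\inn(v)$ for every arc $uv$ of $F$;
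\item[(L3)] $\out(v)\le\inn(v)+1$ for every vertex $v$, with equality if $v\notin V(F)$.
\end{itemize}
To see that a levelling exists, form a bipartite graph with two copies $v',v''$ of each vertex $v$. It has an edge $u'v''$ of cost 0 for each arc $uv$, and an edge $v'v''$ of cost 1 for each vertex $v$. Its perfect matchings correspond to the cycle subdigraphs of $D$, and the cost is the number of uncovered vertices. So $F$ gives a minimum cost perfect matching, and we may take $\out(v)=\pi(v')$ and $\inn(v)=\pi(v'')$ in Theorem \ref{thm:eg}.

The {\bf level} of an arc $uv$ of $F$ is the common value in (L2). A vertex $v$ is {\bf rising} if $\out(v)=\inn(v)+1$, and {\bf non-rising} otherwise. All non-rising vertices lie in $F$. The {\bf layer} $S_j$ is the set of rising vertices $v$ with $\inn(v)=j$. By (L1) each layer is independent, so it lies in one partite set.

We fix a levelling with all values in $\{0,\ldots,L\}$, where $L$ is as small as possible. Subject to this, we choose it with as many rising vertices as possible. By (L2) and (L3), the value $0$ is taken by $\inn$ and the value $L$ is taken by $\out$. Let $w_j=|S_j\cap V(F)|$ and let $N$ be the number of non-rising vertices. Then
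\begin{equation}\label{eq:m}
m=N+\sum_{j=0}^{L-1}w_j .
\end{equation}

\begin{lemma}\label{lem:paths}
$\lambda_q(D)\le m+qL$.
\end{lemma}
\pf Put $g(v)=\out(v)-\inn(v)$. The numbers $1-g(v)$ are non-negative and vanish outside $F$. By (L2) they sum to $m$. By (L1), the sum of $g$ is at most $L$ along any path and at most $0$ along any cycle. Now sum $1=(1-g(v))+g(v)$ over the vertices covered by the paths and cycles. \qed

\begin{lemma}\label{lem:layers}
$w_j\ge k$ for $0\le j<L$, and $N\ge k$.
\end{lemma}
\pf Let $W_j=\{v:\out(v)\le j<\inn(v)\}$. Along a cycle of $F$, the level passes from at most $j$ to more than $j$ exactly at the vertices of $S_j$, and it passes back exactly at the vertices of $W_j$. Hence $w_j=|W_j|$.

Suppose that $|W_j|<k$. Then $D-W_j$ is strong and has at least two vertices. The set of vertices with $\out(v)>j$ is non-empty and disjoint from $W_j$. By (L1), no arc of $D-W_j$ leaves it, so it contains all vertices of $D-W_j$. Each of these has an in-neighbour in $D-W_j$. Therefore $\inn(v)>j$ for every vertex of $D$, a contradiction.

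If $L\ge1$, then $N\ge|W_0|\ge k$. If $L=0$, then $N=|V(D)|>k$. \qed

\begin{lemma}\label{lem:compress}
If two non-empty layers $S_{h-1}$ and $S_h$ lie in the same partite set $U$, then $F$ has an arc of level $h$ with neither end in $U$.
\end{lemma}
\pf Suppose not. Decrease by one
\begin{itemize}
\item every value of $\inn$ and $\out$ which exceeds $h$,
\item every value $\inn(v)=h$ with $v\in U$, and
\item every value $\out(v)=h$ with $v\notin U$.
\end{itemize}
Condition (L1) could fail only for an arc with both ends in $U$, so it still holds. Every arc of $F$ of level $h$ has exactly one end in $U$, so (L2) still holds. As $S_{h-1}\cup S_h\subseteq U$, rising vertices remain rising. For the other vertices, $\out-\inn$ grows by at most one. So (L3) holds too. Since $1\le h\le L-1$, all new values lie in $\{0,\ldots,L-1\}$. This contradicts the choice of $L$. \qed

\section{Counting the vertices of $F$}

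The purpose of this section is to prove the following inequality.

\begin{theorem}\label{thm:count}
$m\ge k(L+\ell+1)+\ell$.
\end{theorem}

For $\ell=0$ it follows from (\ref{eq:m}) and Lemma \ref{lem:layers}, so assume that $\ell\ge1$. We will see that each of the $\ell+1$ blocks has at least $k$ non-rising vertices. Together with the layers this gives $k(L+\ell+1)$ vertices. The work lies in finding one more vertex for each cut.

For $1\le s\le\ell$ define
\[ a_s=\min\{\inn(z):z\in B_s\cap U_s\},\qquad b_s=\max\{\out(z):z\in A_s\cap U_s\}. \]
When only one cut is under discussion, we omit the index from $a,b,A,B,U,T,H$.

\begin{lemma}\label{lem:ab}
Every cut has the following properties.
\begin{itemize}
\item[(i)] We have $\out\le a$ on $A-U$ and $\inn\le a$ on $A\cap U$. We have $\inn\ge b$ on $B-U$ and $\out\ge b$ on $B\cap U$.
\item[(ii)] $a\le b\le a+1$. If $b=a+1$, then $S_a\subseteq U$ and $S_a$ meets both $A$ and $B$.
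\item[(iii)] The arcs of $F$ in $A$ have level at most $b$, and those of level above $a$ start in $U$. The arcs of $F$ in $B$ have level at least $a$, and those of level below $b$ end in $U$.
\item[(iv)] All vertices of $T\cup H$ are non-rising. Moreover $a\le\out(u)\le b$ for $u\in T$, and $a\le\inn(v)\le b$ for $v\in H$.
\end{itemize}
\end{lemma}
\pf The bounds on $A-U$ and $B-U$ follow from Lemma \ref{lem:cut}(ii) and (L1). The other two bounds in (i) then follow from (L2), since the neighbours in $F$ of a vertex of $U$ lie outside $U$. For an arc $uv$ from $B$ to $A$ we have
\[ a\le\inn(u^+)=\out(u)\le\inn(v)=\out(v^-)\le b. \]
Hence $a\le b$. As $u,v\notin U$, (i) gives $\out(u)\le b\le\inn(u)$ and $\out(v)\le a\le\inn(v)$. This proves (iv). A vertex $z\in A\cap U$ with $\out(z)=b$ has $\inn(z)\le a$, and a vertex $z'\in B\cap U$ with $\inn(z')=a$ has $\out(z')\ge b$. By (L3) this proves (ii). Finally (iii) follows from (i) and the definitions of $a$ and $b$. \qed

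Let $N_s$ be the number of non-rising vertices in $F_s$. By (\ref{eq:TH}) and Lemmas \ref{lem:cut}(iii) and \ref{lem:ab}(iv), $N_s\ge k$ for $0\le s\le\ell$. For $s\ge1$ let
\[ X_s=\{x\in F_s: x \mbox{ is non-rising and } \out(x)\le b_s\}. \]
Then $T_s\subseteq X_s$. We divide the cuts into three kinds.
\begin{itemize}
\item Cut $s$ is {\bf wide} if $b_s=a_s+1$ and $w_{a_s}>k$.
\item It is a {\bf right} cut if it is not wide and $|X_s|>k$.
\item It is a {\bf left} cut if it is not wide and $|X_s|=k$.
\end{itemize}
The extra vertex will be found in a layer for a wide cut, in $F_s$ for a right cut, and in $F_{s-1}$ for a left cut. We first note that
\begin{equation}\label{eq:top}
\mbox{if a cut is not wide, then $\out(u)=b$ for some $u\in T$.}
\end{equation}
Indeed, otherwise $b=a+1$ and $\out(u)=a$ for all $u\in T$. By Lemma \ref{lem:ab}(i), the successors of these vertices lie in $S_a\cap B$. As $S_a$ also meets $A$, we get $w_a>k$, so the cut is wide.

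\begin{lemma}\label{lem:wide}
For each $j$, at most $w_j-k$ wide cuts have $a_s=j$.
\end{lemma}
\pf Let these cuts be $s_1<\cdots<s_r$. The claim is clear for $r\le1$, so let $r\ge2$. All these cuts have the same partite set $U$, namely the one containing $S_j$. For $i<r$, the successors of the vertices in $T_{s_i}$ lie in $U\cap F_{s_i}\subseteq U\cap B_{s_i}\cap A_{s_r}$. By Lemma \ref{lem:ab}(i) they belong to $S_j$. The layer $S_j$ also meets $A_{s_1}$ and $B_{s_r}$. Hence $w_j\ge(r-1)k+2\ge k+r$. \qed

\begin{lemma}\label{lem:left}
Let $s$ be a left cut. Then
\begin{itemize}
\item[(i)] $a=b$, the layer $S_b$ is a non-empty subset of $U$, and every arc of $F$ of level $b$ in $B$ ends in $U$;
\item[(ii)] $N_{s-1}>k$.
\end{itemize}
\end{lemma}
\pf We have $X_s=T$. Choose $u$ as in (\ref{eq:top}). Then $\inn(u^+)=b$ and $u^+\in U$, so $u^+\notin X_s$. Thus $u^+$ is rising and $\emptyset\ne S_b\subseteq U$.

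Let $xy$ be an arc of $F$ of level $b$ in $B$. We claim that $y\in U$, or else $b=a+1$ and $x\in U$. There are three cases.
\begin{itemize}
\item If $x\in F_s$ is non-rising, then $x\in X_s=T$, so $y\in U$.
\item If $x\in F_s$ is rising, then $\inn(x)=b-1$. By Lemma \ref{lem:ab}(i) and (iii), $x\in U$ and $b=a+1$.
\item If $x\notin F_s$, then $xy$ lies in $B_{s+1}$. The arc of $F$ leaving $u^+$ lies in $A_{s+1}$ and has level $b+1$, so $b_{s+1}>b$. Lemma \ref{lem:ab} for cut $s+1$ gives $y\in U_{s+1}$ and $\out(y)\ge b_{s+1}>b$. Hence $y\in S_b\subseteq U$.
\end{itemize}
This proves the claim. If $b=a+1$, then $S_{b-1}$ is also a non-empty subset of $U$, and all arcs of $F$ of level $b$ in $A$ start in $U$. This contradicts Lemma \ref{lem:compress}. So $a=b$ and (i) follows.

For (ii), suppose that $N_{s-1}=k$. Then $H$ is the set of all non-rising vertices of $F_{s-1}$. Let $v\in H$. The vertex $v^-\in U$ is rising and $\out(v^-)=b$, so $\emptyset\ne S_{b-1}\subseteq U$.

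Let $xy$ be an arc of $F$ of level $b$ in $A$. If it lies in $F_{s-1}$, then $\out(y)\le b=\inn(y)$, so $y\in H$ and $x\in U$. Otherwise it lies in $A_{s-1}$. The arc of $F$ entering $v^-$ lies in $B_{s-1}$ and has level $b-1$, so $a_{s-1}<b$. Lemma \ref{lem:ab} for cut $s-1$ gives $x\in U_{s-1}$ and $\inn(x)\le a_{s-1}<b$. Hence $x\in S_{b-1}\subseteq U$. Together with (i), this again contradicts Lemma \ref{lem:compress}. \qed

It remains to treat a block which has to supply a vertex for both of its cuts.

\begin{lemma}\label{lem:both}
If $s$ is a right cut and $s+1$ is a left cut, then $N_s\ge k+2$.
\end{lemma}
\pf Suppose that $N_s=k+1$. Then $X_s$ contains all non-rising vertices of $F_s$. Write $a,b,U$ for $a_s,b_s,U_s$, and put $U'=U_{s+1}$ and $h=a_{s+1}=b_{s+1}$. By Lemmas \ref{lem:left}(i) and \ref{lem:compress}, the following statement is false:
\begin{equation}\label{eq:star}
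\mbox{$\emptyset\ne S_{h-1}\subseteq U'$, and all arcs of $F$ of level $h$ in $A_{s+1}$ have an end in $U'$.}\tag{$*$}
\end{equation}
By (\ref{eq:top}), $F_s$ contains an arc of $F$ of level $b$. Hence $h\ge b$.

\medskip\noindent{\bf Case 1. $h>b$.}
No vertex of $A_s\cup X_s$ has $\out$-value $h$. So every arc of $F$ of level $h$ in $A_{s+1}$ starts in $S_{h-1}$. One such arc is $v^-v$ with $v\in H_{s+1}$, and here $v^-\in U'$. Thus (\ref{eq:star}) holds, a contradiction.

\medskip\noindent{\bf Case 2. $h=b$.}
All arcs of $F$ in $F_s$ have level $a$ or $b$. So $F_s$ can contain rising vertices only if $b=a+1$, and then they lie in $S_a$. There are at most $k-1$ of them, since cut $s$ is not wide and $S_a$ meets $A_s$. Hence $|F_s|\le2k$. On the other hand, $F_s$ contains the vertices of $H_{s+1}$, which lie outside $U'$, and their predecessors, which lie in $U'$. So $|F_s|=2k$ and $F_s$ consists of exactly these vertices. In particular, every arc of $F$ in $F_s$ has an end in $U'$, and every rising vertex of $F_s$ lies in $U'$.

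Suppose that $F_s$ has a rising vertex. Then $b=a+1$ and $S_{h-1}=S_a\subseteq U\cap U'$, so $U=U'$. By Lemma \ref{lem:ab}(iii), all arcs of $F$ of level $h$ in $A_s$ start in $U'$. Thus (\ref{eq:star}) holds, a contradiction.

So $2k=N_s=k+1$, that is, $k=1$. Now $F_s$ is the vertex set of a 2-cycle $vzv$ with $v\in H_{s+1}$ and $z\in U'$. Both vertices are non-rising, so both arcs have level $h$. Let $xv$ be an arc with $x\in B_{s+1}$.

We claim that $z$ has no out-neighbour $y\in A_s$. Otherwise $y^-$ and $z^+=v$ lie in $U$, so $U\ne U'$. Let $C$ and $C'$ be the cycles of $F$ through $y$ and $x$. Since $x^+\in U'$, we can repair $(y^-,x^+)$ in the cyclic sequence $C[y,y^-]C'[x^+,x]vz$. This merges three cycles of $F$ into one, a contradiction.

Now let $y\ne v$ be an out-neighbour of $z$. Then $y\notin U'$ and $\inn(y)\ge h$, and $y$ lies in $B_{s+1}$ or outside $F$. By Lemma \ref{lem:left}(i), every vertex with $\inn$-value $h$ in $B_{s+1}$ or outside $F$ belongs to $U'$. Hence $\inn(y)\ge h+1$. Therefore increasing $\out(z)$ and $\inn(v)$ to $h+1$ gives another levelling. Its values lie in $\{0,\ldots,L\}$ because $S_h\neq\emptyset$, and it has one more rising vertex. This contradicts the choice of the levelling. \qed

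\noindent{\bf Proof of Theorem \ref{thm:count}:}
Charge each right cut $s$ to $F_s$ and each left cut $s$ to $F_{s-1}$. By the definition of a right cut and Lemmas \ref{lem:left}(ii) and \ref{lem:both}, at most $N_s-k$ cuts are charged to $F_s$. By Lemma \ref{lem:wide}, at most $\sum_j(w_j-k)$ cuts are wide. Using (\ref{eq:m}), we get
\[ \ell\le\sum_{s=0}^{\ell}(N_s-k)+\sum_{j=0}^{L-1}(w_j-k)=m-k(\ell+1)-kL. \]
\qed

\section{Longest cycles}

Let $D$ be a $k$-strong semicomplete multipartite digraph, let $c=c(D)$, and let $m,\ell,L$ be as above. Lemma \ref{lem:join} and Theorem \ref{thm:count} give $c\ge m-\ell\ge k(L+\ell+1)$. Thus
\begin{equation}\label{eq:key}
L+\ell\le (c-k)/k .
\end{equation}

\noindent{\bf Proof of Theorem \ref{thm:main}:}
By Lemmas \ref{lem:join} and \ref{lem:paths} and (\ref{eq:key}),
\[ \lambda_q(D)-c\le \ell+qL\le q(L+\ell)\le q(c-k)/k. \]
Multiplying by $k$ gives the theorem. \qed

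\noindent{\bf Proof of Theorem \ref{thm:FJ}:}
Every vertex outside $F$ lies in a layer. Each layer has at most $\alpha$ vertices, and at least $k$ of them lie in $F$. So $n-m\le(\alpha-k)L$. If $\ell\ge1$, then $U_1$ contains the successors of $T_1$ and the predecessors of $H_1$, so $\alpha\ge2k$. In all cases $\ell\le(\alpha-k)\ell$. Hence
\[ n-c\le\ell+(\alpha-k)L\le(\alpha-k)(L+\ell)\le(\alpha-k)(c-k)/k, \]
which is equivalent to $\alpha c\ge k(n+\alpha-k)$. \qed

A standard layered construction, similar to one in \cite[Section 8]{BWY}, shows that neither bound can be improved.

\begin{proposition}
For all $k,q\ge1$ and $\alpha\ge k$, there are arbitrarily large $k$-strong multipartite tournaments with independence number $\alpha$ which attain equality in Theorem \ref{thm:FJ}. If $\alpha\ge k+q$, they also attain equality in Theorem \ref{thm:main}.
\end{proposition}
\pf Take partite sets $W,V_1,\ldots,V_r$ with $r\ge2$, $|W|=k$ and $|V_i|=\alpha$. Direct all arcs from $V_i$ to $V_j$ for $i<j$, from $W$ to $V_1$, and from $V_i$ to $W$ for $i\ge2$. Deleting fewer than $k$ vertices leaves all partite sets non-empty, so the digraph $D$ is $k$-strong. Every cycle meets $W$, and it has at most $r$ other vertices between consecutive visits to $W$. It follows that $c(D)=k(r+1)$. As $n=\alpha r+k$, this is the bound of Theorem \ref{thm:FJ}.

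If $\alpha\ge k+q$, take $k+q$ disjoint paths, each meeting all of $V_1,\ldots,V_r$. Join $k+1$ of them into one path through the vertices of $W$. This shows that $\lambda_q(D)\ge(k+q)r+k$, which is the bound of Theorem \ref{thm:main}. \qed

\section{Consequences for path partitions}

The Path Partition Conjecture for digraphs asserts that if $a+b=\lambda(D)$ for positive integers $a,b$, then $V(D)$ has a partition $X,Y$ with $\lambda(D[X])\le a$ and $\lambda(D[Y])\le b$. Bang-Jensen, Nielsen and Yeo \cite{BNY} proved it for several generalizations of tournaments, including extended semicomplete digraphs. Counterexamples among general digraphs were given recently by Ai, Wang and Zhao \cite{AWZ}. We know of no earlier proof for semicomplete multipartite digraphs.

\begin{theorem}
The Path Partition Conjecture holds for semicomplete multipartite digraphs.
\end{theorem}
\pf Let $a+b=\lambda=\lambda(D)$ and let $P$ be a longest path. Add a vertex $z$ with arcs to and from all vertices of $D$. Form the bipartite graph of Section 4, but omit the edge $z'z''$. Its perfect matchings correspond to the 1-path-cycle subdigraphs of $D$. By Theorem \ref{thm:gutin}, the one given by the cycle $zPz$ has minimum cost.

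Theorem \ref{thm:eg} gives functions $\inn,\out$ which satisfy (L1) on all arcs, (L2) on the cycle $zPz$, and (L3) on $V(D)$ with $P$ in place of $F$. Normalize them so that $\out(z)=0$, and put $L=\inn(z)$. Then $\inn(v)\ge0$ and $\out(v)\le L$ for all $v\in V(D)$. As $P$ has at least one arc, (L2) and (L3) show that all values lie in $\{0,\ldots,L\}$. Define rising vertices and layers in $D$ as before. All non-rising vertices lie on $P$, and summing along $P$ gives
\[ \lambda=L+\sum_{v\ \mathrm{non\mbox{-}rising}}\bigl(1+\inn(v)-\out(v)\bigr). \]

Let $\Gamma$ be the bipartite graph whose nodes are the non-rising vertices and the integers $0,\ldots,L-1$, where $v$ is joined to $j$ if $\out(v)\le j<\inn(v)$. For a set $R$ of nodes, let $f(R)$ be the number of nodes plus the number of edges of $\Gamma[R]$. The formula above says that $f(V(\Gamma))=\lambda$.

Let $D_R$ be the subdigraph induced by the non-rising vertices in $R$ and the layers $S_j$ with $j\in R$. By (L1), any two vertices of $S_j$ on a path have a neighbour of $j$ in $\Gamma$ between them. So a path of $D_R$ has at most $1+d_{\Gamma[R]}(j)$ vertices in $S_j$. Consequently $\lambda(D_R)\le f(R)$.

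Choose $R$ maximal with $f(R)\le a$, and let $R'$ be its complement. Since $b\ge1$, there is a node $x\in R'$. By maximality, $x$ has at least $a-f(R)$ neighbours in $R$. Hence $f(R')\le\lambda-f(R)-(a-f(R))=b$. The vertex sets of $D_R$ and $D_{R'}$ form the required partition. \qed

\end{document}
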